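\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\players}{\mathcal{A}}
\newcommand{\items}{\mathcal{Q}}
\newcommand{\conf}{\mathcal{C}}
\newcommand{\bigitems}{\mathcal{B}}
\newcommand{\smallitems}{\mathcal{S}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Waste}{\mathsf{Waste}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\algbox}[2]{\begin{center}\fbox{\parbox{0.92\textwidth}{\textbf{#1}#2}}\end{center}}

\title{A Short Proof that the Configuration LP Beats $3/4$\\ for Maximum Budgeted Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Maximum Budgeted Allocation (MBA), in which indivisible items are sold to players with
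budgets so as to maximize revenue. Kalaitzis, M\k{a}dry, Newman, Pol\'a\v{c}ek and Svensson proved
that the configuration LP can be rounded within a factor $\frac34+c$, for some constant $c>0$, in
two special cases, restricted MBA and graph MBA. Kalaitzis later built on their work to cover all
instances. We give a short, self-contained proof that covers all instances at once, with
$c=10^{-6}$. The algorithm tosses one coin per player, perturbs the fractional solution by an
explicit formula, and applies Shmoys--Tardos rounding. The analysis treats each player separately
and rests on one pointwise inequality and one covariance identity.
\end{abstract}

\section{Introduction}

A seller has a stock of advertising slots and a group of buyers, each of whom quotes a price for
every slot and puts a cap on her total bill. The seller would like the bills to add up to as much
as possible. Whatever a buyer receives beyond her cap earns nothing, so the seller has to keep such
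waste small.

This is the Maximum Budgeted Allocation (MBA) problem. An instance has a set $\players$ of players
with budgets $B_i>0$, a set $\items$ of items, and prices $0\le p_{ij}\le B_i$. (Lowering a larger
price to $B_i$ changes nothing.) We look for disjoint sets $S_i\subseteq\items$ that maximize the
revenue
\[
  \sum_{i\in\players} w_i(S_i),\qquad\text{where}\quad
  w_i(S)=\min\Big\{\sum_{j\in S}p_{ij},\;B_i\Big\}.
\]

After a sequence of approximation algorithms \cite{GKP,AM,ABKMN}, the ratio $\frac34$ was reached by
Srinivasan~\cite{Sri} and by Chakrabarty and Goel~\cite{CG}. It equals the integrality gap of the
assignment LP, and Chakrabarty and Goel proposed the stronger configuration LP as a way past it.

Kalaitzis, M\k{a}dry, Newman, Pol\'a\v{c}ek and Svensson~\cite{KMNPS} showed that this LP does give
a ratio $\frac34+c$ in two cases. In \emph{restricted MBA}, all budgets are equal and
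$p_{ij}\in\{0,p_j\}$. In \emph{graph MBA}, each item has a positive price for at most two players.
Their proof uses three algorithms. For restricted MBA, a stability analysis of Shmoys--Tardos
rounding~\cite{ST} handles LP solutions that lack a certain structure. The remaining solutions are
rounded with a negatively correlated random matching~\cite{GKPS} followed by a second LP. For graph
MBA, they sample configurations and reassign the leftover items, in the style of Feige and
Vondr\'ak~\cite{FV}. Kalaitzis~\cite{Kal} extended the result to general MBA. His proof removes the
obstacles to the restricted rounding of~\cite{KMNPS} one by one, with a further rounding procedure
for each. We know of no simpler proof for either special case or for the general one.

\paragraph{Our contributions.}
We prove the main theorem of~\cite{KMNPS} with a single algorithm, and without using any result of
\cite{KMNPS} or~\cite{Kal}. The argument needs neither restriction, so it gives the theorem
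of~\cite{Kal} as well.

\begin{theorem}\label{thm:main}
Let $c=10^{-6}$. There is a polynomial-time algorithm for MBA whose revenue is at least
$\frac34+c$ times the optimum of the configuration LP. In particular, restricted MBA and graph MBA
have $(\frac34+c)$-approximation algorithms, and the integrality gap of the configuration LP is at
least $\frac34+c$.
\end{theorem}

Consider a player with budget $1$ who fractionally holds big items of total price $b$ and small
items of total price $s$. We show in Section~\ref{sec:bucket} that when $b$ and $s$ are close,
Shmoys--Tardos rounding wastes at most $bs$ in expectation, and that the only bad case is
$b\approx s\approx\frac12$. We therefore randomize the fractional solution so that $b$ and $s$ keep
their means but become negatively correlated, which lowers the expected product. A single formula
does this for all players simultaneously (Theorem~\ref{thm:trade}). The gain is a constant provided
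that the player's items are far from integrally assigned, and in the bad case the configuration LP
guarantees just that (Lemma~\ref{lem:projection}).

Several ideas here are borrowed. The split into big and small items, the identification of the bad
case, and the projection of the configuration LP are from~\cite{KMNPS}. The idea of partitioning
the players at random, shifting big and small items between the two sides, and finishing with
Shmoys--Tardos rounding is from~\cite{Kal}. That paper also bounds the waste by $(b+s)^2/4$ and by
finer expressions in the big and small parts. Strictly negative correlation between items of one
player is also the aim of the rounding of Bansal, Srinivasan and Svensson~\cite{BSS} for
scheduling. What we add is the product term in the shift~\eqref{eq:trade} and the pointwise
inequality~\eqref{eq:pointwise}. The first makes the covariance independent of how other players
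value the items. The second replaces the stability analysis.

\section{Preliminaries}

\paragraph{Assignment LP.}
A \emph{fractional assignment} is a vector $x\ge0$ with $\sum_i x_{ij}=1$ for every item $j$. A
dummy player, with budget $1$ and all prices $0$, takes whatever is left over. The assignment LP
maximizes $\sum_{i,j}p_{ij}x_{ij}$ over fractional assignments with $\sum_jp_{ij}x_{ij}\le B_i$ for
all $i$. We will also round fractional assignments that exceed the budgets slightly.

Item $j$ is \emph{big} for player $i$ if $p_{ij}>\frac23B_i$, and \emph{small} for $i$ otherwise.
Whenever we fix a player $i$, we measure money in units of her budget, so that $B_i=1$, and we drop
the index $i$. We then write $\bigitems$ and $\smallitems$ for her big and small items, and set
\[
  b=\sum_{j\in\bigitems}p_jx_j,\qquad s=\sum_{j\in\smallitems}p_jx_j,\qquad \mu=b+s .
\]
The same quantities for a fractional assignment $x'$ are denoted by $b',s',\mu'$.

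\paragraph{Configuration LP.}
This relaxation has a variable $y_{i\conf}\ge0$ for each player $i$ and each set
$\conf\subseteq\items$. It maximizes $\sum_i\Val_i(y)$, where
$\Val_i(y)=\sum_\conf w_i(\conf)\,y_{i\conf}$, subject to
\[
  \sum_{\conf}y_{i\conf}\le1\quad\forall i\in\players,\qquad\qquad
  \sum_{i}\sum_{\conf\ni j}y_{i\conf}\le1\quad\forall j\in\items .
\]
For every fixed $\eta>0$, a feasible solution of value at least $1-\eta$ times the optimum, given by
its nonzero entries, can be computed in polynomial time~\cite{CG}. The only other result we import
is that a fractional matching in a bipartite graph can be written as a convex combination of
matchings in polynomial time~\cite{GLS}.

\paragraph{Random trades.}
The following theorem provides the negative correlation. We prove it in Section~\ref{sec:trade}.

\begin{theorem}\label{thm:trade}
Given a fractional assignment $x$ and $0<\varepsilon\le\frac13$, we can sample in polynomial time a
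fractional assignment $x'$ with the following properties.
\begin{description}
\item[(P1) Marginals.] For all $i$ and $j$ we have $\EX[x'_{ij}]=x_{ij}$, and always
  $|x'_{ij}-x_{ij}|\le3\varepsilon x_{ij}$.
\item[(P2) Negative correlation.] If $j$ is big for $i$ and $\ell$ is small for $i$, then
  \[
    \Cov(x'_{ij},x'_{i\ell})=-\varepsilon^2\,x_{ij}(1-x_{ij})\,x_{i\ell}(1-x_{i\ell}).
  \]
\end{description}
\end{theorem}

\section{General bucket algorithm}\label{sec:bucket}

We recall the rounding of Shmoys and Tardos~\cite{ST} and then bound its waste.

\algbox{Algorithm 1: Bucket algorithm}{ (input: a fractional assignment $x$)
\begin{enumerate}
\item For each player $i$, pour the amounts $x_{ij}$, in order of non-increasing price $p_{ij}$,
  into buckets of capacity $1$. Fill each bucket before opening the next, splitting an item between
  two buckets if necessary. This defines a fractional matching between items and buckets.
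\item Write it as a convex combination of matchings, and sample one according to the coefficients.
  Each player receives the items matched to her buckets.
\end{enumerate}}

Fix a player. Let $L$ be the total price of the items she receives, and let $P$ be the largest of
their prices, with $P=0$ if she receives none. She receives item $j$ with probability $x_j$, so her
expected payment is
\[
  \EX[\min\{L,1\}]=\mu-\Waste(x),\qquad\text{where}\quad \Waste(x)=\EX[(L-1)^+]
\]
and $u^+=\max\{u,0\}$. Let $a$ be the sum, over her full buckets, of the lowest price in the
bucket. This number is not random, and in every outcome
\begin{equation}\label{eq:oneitem}
  a\le L\le a+P .
\end{equation}
The first inequality holds because a full bucket is matched with probability $1$. The second holds
because an item from any bucket but the first costs at most the lowest price in the preceding
bucket, which is full.

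\begin{lemma}\label{lem:waste}
If $\mu\le\frac76$, then
\[
  \Waste(x)\le\frac{\mu^2}{4}-\min\Big\{\frac{|b-s|}{2},\frac1{12}\Big\}^2 .
\]
In particular, if also $|b-s|\le\frac16$, then $\Waste(x)\le bs$.
\end{lemma}

\begin{proof}
Let $h=\mu/2$, let $I=[h-\frac1{12},h+\frac1{12}]$, and let $\varphi(t)=t(\mu-t)=h^2-(t-h)^2$.
Since $h\le\frac7{12}$, every point of $I$ is at most $\frac23$. Since $|b-h|=|b-s|/2$, it suffices
to show that $\Waste(x)\le\varphi(t)$, where $t$ is either a point outside $I$ or the point of $I$
closest to $b$.

Suppose first that $a\notin I$. If $a\ge1$, then $\Waste(x)=\mu-1=\varphi(1)$, and $1\notin I$. If
$a<1$, then $(L-1)^+\le a(L-a)$. Indeed, both sides agree at $L=a$ and at $L=a+1$, the left side is
convex in $L$, and $L\in[a,a+1]$ by~\eqref{eq:oneitem}. Taking expectations gives
$\Waste(x)\le\varphi(a)$.

Now suppose that $a\in I$, and let $t$ be the point of $I$ closest to $b$. Then $0\le t\le\frac23$,
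and $h\le\frac7{12}$ gives
\[
  a\le h+\tfrac1{12}\le\tfrac13+\tfrac23\big(h-\tfrac1{12}\big)\le\tfrac13+\tfrac23t .
\]
Write $L=X+Y$, where $X$ and $Y$ are the total prices of the big and of the small items received.
We claim that in every outcome
\begin{equation}\label{eq:pointwise}
  (L-1)^+\le R,\qquad\text{where}\quad R=tY+a(X-t).
\end{equation}
As $L-P\le a\le\frac23$, the player receives at most one big item, so there are two cases.
\begin{itemize}
\item If she receives none, then $X=0$ and $a\le Y\le a+\frac23$ by~\eqref{eq:oneitem}. Hence
  $R=t(Y-a)\ge0$, and
  \[
    R-(L-1)=1-a-(1-t)(Y-a)\ge\tfrac13+\tfrac23t-a\ge0 .
  \]
\item If she receives one, then $t\le X=P\le1$, and $Y\le a$ by~\eqref{eq:oneitem}. Hence $R\ge0$,
  and
  \[
    R-(L-1)=(1-a)(1-X)+(1-t)(a-Y)\ge0 .
  \]
\end{itemize}
Taking expectations in~\eqref{eq:pointwise},
\[
  \Waste(x)\le ts+a(b-t)=\varphi(t)+(a-t)(b-t)\le\varphi(t).
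\]
The last step holds because either $t=b$, or $t$ is the endpoint of $I$ lying between $a$ and $b$.
\end{proof}

\section{An algorithm for general MBA}

\subsection{Description of the algorithm}

We first turn a solution of the configuration LP into a fractional assignment. This is the only
place where configurations are used. A configuration with a big item has little room for small
ones, and this keeps the small items fractional.

\begin{lemma}\label{lem:projection}
From a feasible solution $y$ of the configuration LP we can compute, in polynomial time, a
fractional assignment $x$ in which every player $i$ satisfies, in units of her budget,
\[
  \mu=\Val_i(y)\le1\qquad\text{and}\qquad
  \sum_{j\in\smallitems}p_jx_j(1-x_j)\ge b\big(s-\tfrac13\big).
\]
\end{lemma}

\begin{proof}
Fix a player $i$. Draw a set $\conf$ with probability $y_{i\conf}$, and take $\conf=\emptyset$ with
the remaining probability. Start from the indicator vector $z$ of $\conf$, and lower its
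coordinates, cheapest item first, until $\sum_jp_jz_j=w_i(\conf)$. The coordinate of the most
expensive item stays at $1$, because its price is at most $1$. Set $x_j=\EX[z_j]$. Then
$\mu=\Val_i(y)\le1$, and $x_{ij}\le\sum_{\conf\ni j}y_{i\conf}$. So no item is over-assigned, and we
give what is left to the dummy player, for whom the claims are trivial.

For the inequality we may assume $s\ge\frac13$. Let $Z$ be $1$ if $\conf$ contains a big item, and
$0$ otherwise. We have $\sum_{j\in\bigitems}p_jz_j\le Z$, so $b\le\EX[Z]$. If $Z=1$, a big item is
kept whole, so $\sum_{j\in\smallitems}p_jx_jz_j\le\sum_{j\in\smallitems}p_jz_j\le\frac13$. Therefore
\[
  \sum_{j\in\smallitems}p_jx_j(1-x_j)
  \ge\EX\Big[Z\sum_{j\in\smallitems}p_jx_j(1-z_j)\Big]
  \ge\EX[Z]\big(s-\tfrac13\big)\ge b\big(s-\tfrac13\big).\qedhere
\]
\end{proof}

\algbox{Algorithm 2: Trade and round}{ (input: a feasible solution $y$ of the configuration LP)
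\begin{enumerate}
\item Compute $x$ from $y$ by Lemma~\ref{lem:projection}.
\item Sample $x'$ from $x$ by Theorem~\ref{thm:trade}, with $\varepsilon=\frac1{60}$.
\item Run Algorithm~1 on $x'$.
\end{enumerate}}

Fix a player. By (P1) we have $\EX[\mu']=\mu$, and always
\begin{equation}\label{eq:close}
  |b'-b|+|s'-s|\le\mu/20\le0.05 .
\end{equation}
In particular $\mu'\le\frac76$, so Lemma~\ref{lem:waste} applies to $x'$. Her expected payment is
$\mu-W$, where $W=\EX[\Waste(x')]$. We bound $W$ in two cases. The term below is adapted
from~\cite{KMNPS}, and here it plays a role only in the analysis.

\begin{definition}
A player is \emph{well-structured} if $\mu\ge0.99$ and $|b-s|\le0.11$.
\end{definition}

\subsection{Analysis for non-well-structured players}

These players have slack, and the trades are too small to use it up.

\begin{lemma}\label{lem:other}
A player who is not well-structured has $W\le(\frac14-10^{-4})\mu$.
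\end{lemma}

\begin{proof}
By~\eqref{eq:close}, the variance of $\mu'$ is at most $\mu^2/400$, so
$\EX[(\mu')^2/4]\le0.2507\mu^2$. If $\mu<0.99$, then Lemma~\ref{lem:waste} gives
$W\le0.2507\mu^2\le0.249\mu$. Otherwise $|b-s|>0.11$, so $|b'-s'|\ge0.06$ in every outcome. Then
Lemma~\ref{lem:waste} and $\mu\le1$ give $W\le0.2507\mu^2-0.03^2\le0.2498\mu$.
\end{proof}

\subsection{Analysis for well-structured players}

These players gain from the negative correlation.

\begin{lemma}\label{lem:well}
A well-structured player has $W\le(\frac14-1.1\cdot10^{-6})\mu$.
\end{lemma}

\begin{proof}
By~\eqref{eq:close}, $|b'-s'|\le0.16<\frac16$ in every outcome. Lemma~\ref{lem:waste} and
Theorem~\ref{thm:trade} thus give
\[
  W\le\EX[b's']=bs-\frac{UV}{3600},\qquad\text{where}\quad
  U=\sum_{j\in\bigitems}p_jx_j(1-x_j),\quad V=\sum_{j\in\smallitems}p_jx_j(1-x_j).
\]
Both $b$ and $s$ lie in $[0.44,0.555]$. Every big item has $\frac23x_j\le p_jx_j\le b$, so
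$U\ge b(1-\frac32b)\ge0.09$. By Lemma~\ref{lem:projection}, $V\ge b(s-\frac13)\ge0.045$. Hence
$UV/3600\ge1.1\cdot10^{-6}$, and the claim follows from $bs\le\mu^2/4$ and $\mu\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solve the configuration LP with $\eta=10^{-7}$, and run Algorithm~2 on the solution $y$. By
Lemmas~\ref{lem:other} and~\ref{lem:well}, every player $i$ pays at least
$(\frac34+1.1\cdot10^{-6})\Val_i(y)$ in expectation. The expected revenue is therefore at least
$(\frac34+1.1\cdot10^{-6})(1-10^{-7})\ge\frac34+10^{-6}$ times the LP optimum. Some outcome attains
at least this revenue, and the end of Section~\ref{sec:trade} shows how to find one
deterministically.
\end{proof}

\section{Trading big and small items}\label{sec:trade}

Each player tosses a coin to decide whether she wants more of her big items and less of her small
ones, or the reverse. Every two players then trade a little of each item that they share.

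\begin{proof}[Proof of Theorem~\ref{thm:trade}]
Number the players, including the dummy, and draw independent uniform signs $\sigma_i\in\{\pm1\}$.
Let $\sigma_{ij}=\sigma_i$ if $j$ is big for $i$, and $\sigma_{ij}=-\sigma_i$ otherwise. Define
\begin{equation}\label{eq:trade}
  x'_{ij}=x_{ij}+\varepsilon\sum_{k\ne i}x_{ij}x_{kj}\,\tau_{ikj},\qquad\text{where}\quad
  \tau_{ikj}=\sigma_{ij}-\sigma_{kj}+\operatorname{sgn}(k-i)\,\sigma_{ij}\sigma_{kj}.
\end{equation}
Since $\EX[\tau_{ikj}]=0$ and $|\tau_{ikj}|\le3$, property (P1) holds, and $x'\ge0$. Since
$\tau_{kij}=-\tau_{ikj}$, we have $\sum_ix'_{ij}=1$. So $x'$ is a fractional assignment.

Let $j$ be big and $\ell$ be small for $i$, so that $\sigma_{ij}\sigma_{i\ell}=-1$. We claim that
\[
  \EX[\tau_{ikj}\,\tau_{ik'\ell}]=-1\qquad\text{for all }k,k'\ne i .
\]
The variable $\tau_{ikj}$ is a signed sum of the monomials $\sigma_i$, $\sigma_k$ and
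$\sigma_i\sigma_k$, and distinct monomials are orthogonal. If $k\ne k'$, the two factors share only
$\sigma_i$, which contributes $-1$. If $k=k'$, let $\rho=\sigma_{kj}\sigma_{k\ell}$, a sign that does
not depend on the coins. The three monomials then contribute $-1$, $\rho$ and $-\rho$, which again
sum to $-1$. Consequently
\[
  \Cov(x'_{ij},x'_{i\ell})
  =-\varepsilon^2x_{ij}x_{i\ell}\sum_{k\ne i}x_{kj}\sum_{k'\ne i}x_{k'\ell}
  =-\varepsilon^2\,x_{ij}(1-x_{ij})\,x_{i\ell}(1-x_{i\ell}).\qedhere
\]
\end{proof}

Without the product term in~\eqref{eq:trade}, the case $k=k'$ would give $-1+\rho$. This vanishes
when $k$ puts $j$ and $\ell$ in the same class, for example when $k$ has a much larger budget than
$i$. The product term is what lets us ignore differences in prices and budgets.

\paragraph{Derandomization.}
Each expectation in this proof involves at most three players, so $3$-wise independent signs
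suffice. For $n$ players, choose distinct vectors $v_i\in\mathbb{F}_2^{d}$ with first coordinate
$1$, where $d=\lceil\log_2n\rceil+1$. Any three of them are linearly independent, so we may take
$\sigma_i=(-1)^{\langle r,v_i\rangle}$ for a uniform $r\in\mathbb{F}_2^d$. We try all $2^d<4n$ values
of $r$ and all matchings in the decomposition of Algorithm~1, and return the best allocation.

\section{Conclusion and future directions}

One round of random trades followed by the bucket algorithm beats $\frac34$ on every MBA instance.
We chose the constants for ease of checking. The integrality gap of the configuration LP is at most
$2\sqrt2-2\approx0.828$~\cite{KMNPS}, and its true value remains open.

Theorem~\ref{thm:trade} holds for any split of each player's items into two classes, so it may be
useful elsewhere. A natural candidate is the recent algorithm of Viswanathan~\cite{Vis} for Nash
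social welfare, which draws on~\cite{KMNPS,Kal} and must also deal with goods that are large for
some players and small for others.

\end{document}
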